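\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Occupation times of the telegraph process]{Occupation times of the telegraph process via a simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogachev and Ratanov used Feynman--Kac equations and double Laplace
transforms to find the law of the time spent by the telegraph process
on the positive half-line, and the long-term limits of this and more
general functionals. We give short elementary proofs of their four
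theorems, with one first-passage density corrected. The proofs rest
on a pathwise identity: the telegraph process is positive exactly
when a certain continuous-time simple random walk is non-negative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(B_t,\,t\ge0)$ be a standard Brownian motion and write
$H:=\one_{(0,\infty)}$. By a theorem of P.~L\'evy \cite{Levy}, the
fraction of time $T^{-1}\int_0^T H(B_t)\,\rmd t$ follows the
\emph{arcsine law}, whose density is
\begin{equation}\label{eq:arcsine}
p_{\mathrm{as}}(y):=\frac{1}{\pi\sqrt{y(1-y)}}\,,\qquad 0<y<1.
\end{equation}
R.~Khasminskii \cite{Khas} showed that the same law appears as
$T\to\infty$ for a class of diffusions, even if $H$ is replaced by a
bounded function that has the limits $0$ and $1$ at $-\infty$ and
$+\infty$ only in the Ces\`aro sense.

The finite-speed counterpart of Brownian motion is the
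\emph{telegraph process} of S.~Goldstein \cite{Gold} and M.~Kac
\cite{Kac}. Given a speed $c>0$ and a Poisson process $(N_t)$ of rate
$\lambda>0$, put
\begin{equation}\label{eq:X}
X_t^\pm:=\pm c\int_0^t(-1)^{N_u}\,\rmd u,\qquad t\ge0,
\end{equation}
and let $X$ be $X^+$ or $X^-$ according to an independent fair coin.
The motion thus consists of alternating rightward and leftward
\emph{runs}, whose durations are independent and exponential with
rate $\lambda$.

L.~Bogachev and N.~Ratanov \cite{BR} determined the exact law of the
time that this process spends on $(0,\infty)$, and proved limit
theorems of L\'evy's and Khasminskii's type. They write down a
Feynman--Kac system, solve a matrix boundary value problem for its
Laplace transform, and invert twice; general functionals need a
further asymptotic analysis of the matrix equation. The exact law was
obtained again, analytically, by P.~Singh and A.~Kundu \cite{SK}, and
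the Feynman--Kac method was carried over to motion with resetting by
P.~Bressloff \cite{Bress}. The appendices of \cite{BR} give
probabilistic proofs of two of the four theorems. One of them takes
as input the exact law for a start at the origin together with the
first-passage law of $X^\pm$; the other takes a functional central
limit theorem together with L\'evy's theorem.

Our aim is to prove all four theorems with none of these tools. We
show that $X^+$ is positive exactly when a continuous-time simple
random walk, built from the same runs, is non-negative; a change of
the starting point only shifts the walk by an independent Poisson
variable. The exact law then comes from counting sequences of signs.
The facts we use without proof are the strong Markov property and the
reflection principle for the simple random walk, the uniform
distribution of Poisson points, Scheff\'e's lemma and the ordinary
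central limit theorem.

Several ingredients have a history. Keeping separate clocks for the
two states of an alternating process goes back at least to
L.~Tak\'acs \cite{Tak57}. For the telegraph process, Di Crescenzo,
Martinucci and Zacks \cite{DMZ} use this device and note that half
the return time to the origin is distributed as an $M/M/1$ busy
period, while Fontbona, Gu\'erin and Malrieu \cite[Lemma~2.5]{FGM}
express a hitting time through a Poisson number of excursions. These
are the closest precursors of our Lemma~\ref{lm:sign} that we know;
we have not found the pathwise identity itself, or its use for
occupation times, in the literature. Lemma~\ref{lm:SA} is a case of
E.~Sparre Andersen's equivalence principle \cite{SA}, and we include
a version of its classical proof by rearrangement (cf.\
\cite[\S\,XII.8]{Feller}); see \cite{Tak96} for a combinatorial
approach to sojourn times of processes with independent increments.
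The idea of conditioning on the first visit to the origin is taken
from the appendices of \cite{BR}.

Section~\ref{sec:results} contains the four statements, and
Section~\ref{sec:walk} constructs the random walk. The proofs occupy
Sections~\ref{sec:th1}--\ref{sec:th4}. Section~\ref{sec:concl}
comments on the method and on a conjecture from \cite{BR}, which is
proved in Appendix~\ref{sec:app}.

\section{Statement of the main results}\label{sec:results}

Theorems~\ref{th1}--\ref{th4} below are Theorems 2.1--2.4 of
\cite{BR}. All our references are to the arXiv version of that paper,
which we have not compared with the journal text.

For $T>0$, $x\in\RR$ and a bounded Borel function $f$, let
\[
\eta_T^\pm(x;f):=\frac1T\int_0^T f(x+X_t^\pm)\,\rmd t,\qquad
\eta_T^\pm(x):=\eta_T^\pm(x;H),
\]
and define $\eta_T(x)$ in the same way from $X$. The law of
$\eta_T(x)$ is the average of the laws of $\eta_T^+(x)$ and
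$\eta_T^-(x)$, so only these two need to be treated. Since $X^-=-X^+$
and a path visits any given point finitely often in $[0,T]$,
\begin{equation}\label{eq:dual}
\eta_T^\pm(x)=1-\eta_T^\mp(-x).
\end{equation}

For $t\ge0$ and $0\le y\le1$, put
\begin{equation}\label{eq:phi}
\varphi_T(t):=\frac1\pi\int_0^1\rme^{-2\lambda Ttz}
\sqrt{\frac{1-z}{z}}\;\rmd z,\qquad
\psi_T(y):=2\lambda T\,\varphi_T(y)\,\varphi_T(1-y).
\end{equation}
Integrating by parts and setting $u=tz$ gives the expression used in
\cite{BR},
\[
\varphi_T(t)=\frac{1}{4\pi\lambda T}\int_0^t
\frac{1-\rme^{-2\lambda Tu}}{u^{3/2}\sqrt{t-u}}\,\rmd u\quad(t>0),
\qquad\varphi_T(0)=\frac12\,.
\]

The central result is the exact law for a start at the origin.

\begin{theorem}\label{th1}
For every $T>0$ we have, on $[0,1]$,
\begin{align*}
\PP\{\eta_T^+(0)\in\rmd y\}&=2\varphi_T(1)\,\delta_1(\rmd y)+\psi_T(y)\,\rmd y,\\
\PP\{\eta_T^-(0)\in\rmd y\}&=2\varphi_T(1)\,\delta_0(\rmd y)+\psi_T(y)\,\rmd y,\\
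\PP\{\eta_T(0)\in\rmd y\}&=\varphi_T(1)\,(\delta_0+\delta_1)(\rmd y)+\psi_T(y)\,\rmd y.
\end{align*}
\end{theorem}

By \eqref{eq:dual}, among the other starting points it is enough to
consider $x<0$. Write $T_0:=|x|/c$, and let
$I_n(z):=\sum_{m\ge0}(z/2)^{2m+n}/(m!\,(m+n)!)$ be the modified
Bessel functions. For $u>T_0$ and $w:=\sqrt{u^2-T_0^2}$, set
\begin{align}
\label{eq:Q+}
Q^+(u)&:=\frac{\lambda T_0}{w}\,\rme^{-\lambda u}I_1(\lambda w),\\
\label{eq:Q-}
Q^-(u)&:=\frac\lambda2\,\rme^{-\lambda u}
\Bigl(I_0(\lambda w)-\frac{u-T_0}{u+T_0}\,I_2(\lambda w)\Bigr).
\end{align}

\begin{theorem}\label{th2}
Let $x<0$. If $T\le T_0$, then $\eta_T^\pm(x)=0$. If $T>T_0$, then on
$[0,1-T_0/T]$
\[
\PP\{\eta_T^\pm(x)\in\rmd y\}
=\Bigl(\int_T^\infty Q^\pm(u)\,\rmd u\Bigr)\delta_0(\rmd y)
+\mu_T^\pm(\rmd y)+\varPsi^\pm(y)\,\rmd y,
\]
where $\mu_T^-:=0$ and
\begin{align*}
\mu_T^+(\rmd y)&:=\rme^{-\lambda T_0}\Bigl[
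2\varphi_T(1-T_0/T)\,\delta_{1-T_0/T}(\rmd y)
+\psi_{T-T_0}\Bigl(\frac{y}{1-T_0/T}\Bigr)\frac{\rmd y}{1-T_0/T}\Bigr],\\
\varPsi^\pm(y)&:=2T\,Q^\pm((1-y)T)\,\varphi_T(y)
+\int_{T_0}^{(1-y)T}\!Q^\pm(u)\,
\psi_{T-u}\Bigl(\frac{y}{1-u/T}\Bigr)\frac{\rmd u}{1-u/T}\,.
\end{align*}
\end{theorem}

\begin{remark}\label{rm:Q}
Here, as in \cite{BR}, $Q^\pm$ is the density of the absolutely
continuous part of the first-passage law at the origin. The formula
for $Q^-$ printed in \cite[Theorem~2.2]{BR}, namely
$\lambda\rme^{-\lambda u}\bigl(I_0(\lambda w)-(u-T_0)w^{-1}I_1(\lambda w)\bigr)$,
has to be replaced by \eqref{eq:Q-}. It tends to
$\lambda\rme^{-\lambda T_0}$ as $u\downarrow T_0$, which is twice the
true value: a particle that sets off to the left must turn within
time $\varepsilon/2$ in order to arrive by time $T_0+\varepsilon$.
As $I_2(z)=I_0(z)-2I_1(z)/z$, formula \eqref{eq:Q-} agrees with
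\cite[Eq.~(19)]{SK}.
\end{remark}

To describe the limits, take independent random variables $Y_0$ and
$Z$, the first with density \eqref{eq:arcsine} and the second
standard normal, and let
\[
Y_a:=(1-a^2/Z^2)_+\,Y_0,\qquad a\ge0,
\]
where $z_+:=\max(z,0)$. For $a>0$ the variable $a^2/Z^2$ has density
$q_a(u):=a(2\pi u^3)^{-1/2}\rme^{-a^2/(2u)}$, so that
\[
\PP\{Y_a\in\rmd y\}=\Bigl(\int_1^\infty q_a(u)\,\rmd u\Bigr)\delta_0(\rmd y)
+\Bigl(\int_0^{1-y}\frac{q_a(u)}{1-u}\,
p_{\mathrm{as}}\Bigl(\frac{y}{1-u}\Bigr)\rmd u\Bigr)\rmd y,
\]
which is how $Y_a$ is defined in \cite{BR}. The natural spatial scale
is $\sigma:=\sqrt{c^2T/\lambda}$.

\begin{theorem}\label{th3}
Let $T\to\infty$, and let $x$, $c$, $\lambda$ vary with $T$ so that
$\lambda T\to\infty$ and $x/\sigma\to a\in\RR$. Then
\begin{equation}\label{eq:limit}
\eta_T(x),\ \eta_T^\pm(x)\ \tod\
\begin{cases}Y_{-a},& a\le0,\\ 1-Y_a,& a\ge0.\end{cases}
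\end{equation}
For $a=0$ this is the arcsine law.
\end{theorem}

\begin{theorem}\label{th4}
In the setting of Theorem~\textup{\ref{th3}}, suppose also that
$\sigma\to\infty$. Let $f$ be a bounded Borel function with limits
$0$ at $-\infty$ and $1$ at $+\infty$. Then $\eta_T^\pm(x;f)$
converges in distribution to the limit in \eqref{eq:limit}.
\end{theorem}

\begin{remark}
In \cite{BR} the function $f$ is also required to be piecewise
continuous. Any two distinct limits at $\pm\infty$ reduce to $0$ and
$1$ by an affine change of~$f$.
\end{remark}

\section{The random walk representation and applications}\label{sec:walk}

By a \emph{simple random walk} $(S_t,\,t\ge0)$ we mean the difference
of two independent Poisson processes of rate $\lambda/2$. It starts
at $0$ and jumps at rate $\lambda$, the steps being independent fair
signs. The reflection principle for it reads
\begin{equation}\label{eq:refl}
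\PP\Bigl\{\max_{u\le t}S_u\ge k\Bigr\}=\PP\{S_t\ge k\}+\PP\{S_t>k\},
\qquad k=0,1,2,\dots
\end{equation}
Throughout this section, $x\le0$ and $T_0=|x|/c$.

\begin{lemma}\label{lm:sign}
For either initial direction there are a simple random walk $S$ and
an independent Poisson variable $K$ of mean $\lambda T_0$ such that,
with $K^+:=K$ and $K^-:=K+1$,
\begin{equation}\label{eq:sign}
x+X^\pm_{T_0+t}>0\quad\Longleftrightarrow\quad S_t\ge K^\pm
\end{equation}
for all but countably many $t>0$.
\end{lemma}

\begin{proof}
Give the particle two clocks. The right clock runs only while the
particle moves right, and the left clock only while it moves left.
Let $R(r)$ be the number of rightward runs completed when the right
clock reaches $r$, and define $L(\ell)$ likewise for the left clock.
The run durations are independent and exponential, so $R$ and $L$ are
independent Poisson processes of rate $\lambda$.

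Put $r:=T_0+t/2$ and $\ell:=t/2$, and discard the countably many $t$
for which $R$ jumps at $r$ or $L$ jumps at $\ell$. At time
$T_0+t=r+\ell$ the clocks show $r+d$ and $\ell-d$ for some $d$, and
the particle is at $x+c(r-\ell+2d)=2cd$. Its position is therefore
positive if and only if the right clock passes $r$ before the left
clock passes $\ell$. These passages take place inside rightward run
number $R(r)+1$ and leftward run number $L(\ell)+1$, respectively.
The runs alternate, so the former comes first if and only if
$L(\ell)\ge R(r)$ in the case of $X^+$, and $L(\ell)\ge R(r)+1$ in
the case of $X^-$. This is \eqref{eq:sign} with
\begin{equation}\label{eq:SK}
K:=R(T_0),\qquad S_t:=L(t/2)-\bigl(R(T_0+t/2)-R(T_0)\bigr).
\end{equation}
The pair $(K,S)$ has the required law because $R$ has stationary
independent increments.
\end{proof}

The particle cannot be on $(0,\infty)$ before time $T_0$. Hence
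\begin{equation}\label{eq:occ}
T\eta_T^\pm(x)=\int_0^{(T-T_0)_+}\one\{S_t\ge K^\pm\}\,\rmd t,
\qquad\text{in particular}\quad
T\eta_T^+(0)=\int_0^T\one\{S_t\ge0\}\,\rmd t.
\end{equation}
The next lemma reduces the first of these integrals to the second.

\begin{lemma}\label{lm:tau}
Let $\tau^\pm:=T_0+\min\{t\ge0:S_t=K^\pm\}$. Then
\begin{equation}\label{eq:tau}
\PP\{\tau^\pm\le T_0+t\}=\PP\{S_t\ge K^\pm\}+\PP\{S_t>K^\pm\},\qquad t\ge0,
\end{equation}
and $\tau^\pm<\infty$ a.s. Given $\tau^\pm=u$, the variable
$\eta_T^\pm(x)$ vanishes if $u\ge T$, and has the law of
$(1-u/T)\,\eta^+_{T-u}(0)$ if $u<T$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:refl} over $K^\pm$ gives \eqref{eq:tau}, and both
terms on its right tend to $\frac12$ as $t\to\infty$. The process
$S-K^\pm$ is negative before time $\tau^\pm-T_0$. From then on, by the
strong Markov property, it is a simple random walk independent of
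$\tau^\pm$. Now compare the two integrals in \eqref{eq:occ}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

We first count steps. Let $\varepsilon_1,\varepsilon_2,\dots$ be
independent fair signs with partial sums $s_1,s_2,\dots$, and put
\[
J_n:=\#\{1\le i\le n:s_i\ge0\},\qquad p_n:=\PP\{J_n=n\}\quad(p_0=1).
\]

\begin{lemma}\label{lm:SA}
If $n=j+k+1$ with $j,k\ge0$, then $\PP\{J_n=j\}=\frac12\,p_j\,p_k$.
\end{lemma}

\begin{proof}
Build a word from $\varepsilon_1,\dots,\varepsilon_n$ one letter at a
time, attaching $\varepsilon_i$ on the left if $s_i\ge0$ and on the
right if $s_i<0$. After step $i$ the letters add up to $s_i$, so the
word itself shows at which end the last letter was attached. The
construction is thus an injection of $\{-1,1\}^n$ into itself, and
the final word again consists of $n$ independent fair signs.

Call the \emph{peak} of a word the largest $m\ge0$ for which the sum
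of its first $m$ letters is maximal. A step with $s_i<0$ only creates
one new prefix sum, which is negative, so the peak does not move. A
step with $s_i\ge0$ lengthens every old prefix by the same letter,
and the new empty prefix is not the peak because $s_i\ge0$; so the
peak increases by one. Hence the final word has peak $J_n$.

A word of length $n$ has peak $j$ if and only if its first $j$
letters, read backwards, have non-negative partial sums, the next
letter is $-1$, and the last $k$ letters have non-positive partial
sums. These events are independent, with probabilities $p_j$,
$\frac12$ and $p_k$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th1}}]
By \eqref{eq:occ}, $A:=T\eta_T^+(0)$ is the time that $S$ spends in
$[0,\infty)$ up to time $T$. Thus $\PP\{A=T\}=h(T)$, where
\[
h(t):=\PP\{S_u\ge0\text{ for all }u\le t\}
=\sum_{j\ge0}p_j\,\rme^{-\lambda t}\frac{(\lambda t)^j}{j!}\,.
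\]
If $A<T$, then for some $j,k\ge0$ the walk makes $n=j+k+1$ jumps in
$[0,T]$ and its steps satisfy $J_n=j$. Given $n$ and the steps, the
jump times are $n$ independent uniform points of $[0,T]$, and $A$ is
the sum of $j+1$ specified spacings, the initial one included.
Spacings are exchangeable, so $A$ is then distributed as the
$(j+1)$st smallest point, with density
$n!\,t^j(T-t)^k/(j!\,k!\,T^n)$. By Lemma~\ref{lm:SA}, on $0<t<T$ the
variable $A$ has density
\[
\sum_{j,k\ge0}\frac{p_j\,p_k}{2}\;\rme^{-\lambda T}\lambda^{j+k+1}\,
\frac{t^j\,(T-t)^k}{j!\,k!}=\frac\lambda2\,h(t)\,h(T-t).
\]

It remains to identify $h$. By symmetry and \eqref{eq:refl},
$h(t)=1-\PP\{S_t\le-1\}-\PP\{S_t\ge2\}$. Since
$\EE\,\rme^{\mathrm{i}\theta S_t}=\rme^{-\lambda t(1-\cos\theta)}$,
\[
h(t)=\PP\{S_t\in\{0,1\}\}
=\frac1\pi\int_0^\pi(1+\cos\theta)\,\rme^{-\lambda t(1-\cos\theta)}\,\rmd\theta,
\]
and the substitution $z=(1-\cos\theta)/2$ shows that
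$h(Tt)=2\varphi_T(t)$. So $A/T$ has an atom $2\varphi_T(1)$ at $1$
and density $\psi_T$ on $(0,1)$. The formula for $\eta_T^-(0)$
follows from \eqref{eq:dual} and $\psi_T(y)=\psi_T(1-y)$, and the one
for $\eta_T(0)$ by averaging.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec:th2}

The case $T\le T_0$ is contained in \eqref{eq:occ}. For $T>T_0$ we
need the law of $\tau^\pm$. Its atom at $T_0$ is $\PP\{K^\pm=0\}$,
which equals $\rme^{-\lambda T_0}$ for $\tau^+$ and $0$ for $\tau^-$.
The walk jumps in each direction at rate $\lambda/2$, so
$\frac{\rmd}{\rmd t}\PP\{S_t\ge k\}
=\frac\lambda2\bigl(\PP\{S_t=k-1\}-\PP\{S_t=k\}\bigr)$.
By \eqref{eq:tau}, the density of $\tau^\pm$ at $u=T_0+t>T_0$ is
therefore
\begin{equation}\label{eq:dens}
\frac\lambda2\bigl(\PP\{K^\pm-S_t=1\}-\PP\{K^\pm-S_t=-1\}\bigr).
\end{equation}
By \eqref{eq:SK}, $K-S_t=R(r)-L(\ell)$ with $r=(u+T_0)/2$ and
$\ell=(u-T_0)/2$. Note that $r-\ell=T_0$ and $2\sqrt{r\ell}=w$.
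Convolving the two Poisson laws gives
\[
\PP\{K-S_t=n\}=\rme^{-\lambda u}\,(r/\ell)^{n/2}\,I_{|n|}(\lambda w),
\qquad n\in\mathbb{Z}.
\]
Taking $n=1,-1$ for $\tau^+$ and $n=0,-2$ for $\tau^-$, we see that
\eqref{eq:dens} equals $Q^\pm(u)$.

The event $\{\tau^\pm\ge T\}$ produces the stated atom at $0$. Given
$\tau^\pm=u<T$, Lemma~\ref{lm:tau}, Theorem~\ref{th1} and the
identity $\varphi_{T-u}(1)=\varphi_T(1-u/T)$ show that
$\eta_T^\pm(x)$ has the law
\[
2\varphi_T(1-u/T)\,\delta_{1-u/T}(\rmd y)
+\psi_{T-u}\Bigl(\frac{y}{1-u/T}\Bigr)\frac{\rmd y}{1-u/T}\,,
\qquad 0\le y\le 1-u/T.
\]
The atom of $\tau^\pm$ at $u=T_0$ thus contributes $\mu_T^\pm$.
Integrating against $Q^\pm(u)\,\rmd u$ over $(T_0,T)$, with
$u=(1-y)T$ in the first term, gives $\varPsi^\pm(y)\,\rmd y$. \qed

\section{Proof of Theorem \ref{th3}}\label{sec:th3}

The law of $\eta_T^+(0)$ depends only on $\lambda T$. Rescaling $z$
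in \eqref{eq:phi} gives $\varphi_T(y)\sim(2\pi\lambda Ty)^{-1/2}$ as
$\lambda T\to\infty$, for each $y>0$. Hence $\psi_T\to p_{\mathrm{as}}$
on $(0,1)$, and by Scheff\'e's lemma
\begin{equation}\label{eq:TV}
\eta_T^+(0)\to Y_0\quad\text{in total variation as }\lambda T\to\infty.
\end{equation}

By \eqref{eq:dual} we may assume that $x\le0$. (If $a=0$, treat
separately the values of $T$ with $x\le0$ and with $x>0$; the limits
$Y_0$ and $1-Y_0$ have the same law.) Then $K/\sqrt{\lambda T}$ has
mean $|x|/\sigma\to|a|$ and variance
$T_0/T=(\lambda T)^{-1/2}|x|/\sigma\to0$, so
$K^\pm/\sqrt{\lambda T}\to|a|$ in probability. For each $u>0$, the
central limit theorem gives $S_{Tu}/\sqrt{\lambda T}\tod\sqrt u\,Z$,
and \eqref{eq:tau} yields
\[
\PP\{\tau^\pm\le T_0+Tu\}\to2\,\PP\{\sqrt u\,Z>|a|\}=\PP\{a^2/Z^2\le u\}.
\]
Thus $\tau^\pm/T\tod a^2/Z^2$.

Let $F$ be continuous on $[0,1]$. By Lemma~\ref{lm:tau},
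\[
\EE\bigl[F(\eta_T^\pm(x))\bigm|\tau^\pm=Tu\bigr]\to
\EE\,F\bigl((1-u)_+Y_0\bigr)\qquad\text{uniformly in }u.
\]
Indeed, \eqref{eq:TV} applies uniformly to $u\le1-\varepsilon$, while
for $u>1-\varepsilon$ both arguments of $F$ lie in $[0,\varepsilon]$.
The limit is a bounded continuous function of $u$, so
$\EE\,F(\eta_T^\pm(x))\to\EE\,F\bigl((1-a^2/Z^2)_+Y_0\bigr)=\EE\,F(Y_{|a|})$.
\qed

\section{Proof of Theorem \ref{th4}}\label{sec:th4}

Let $C:=\sup|f-H|$. Given $\varepsilon>0$, choose $b>0$ such that
$|f-H|\le\varepsilon$ outside $(-b,b]$. The indicator of this
interval is $H(\cdot+b)-H(\cdot-b)$, so
\[
\EE\,\bigl|\eta_T^\pm(x;f)-\eta_T^\pm(x)\bigr|
\le\varepsilon+C\bigl(\EE\,\eta_T^\pm(x+b)-\EE\,\eta_T^\pm(x-b)\bigr).
\]
As $\sigma\to\infty$, both $(x+b)/\sigma$ and $(x-b)/\sigma$ tend to
$a$. By Theorem~\ref{th3}, the two expectations on the right have the
same limit. Hence $\eta_T^\pm(x;f)-\eta_T^\pm(x)\to0$ in $L^1$, and
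Theorem~\ref{th3} gives the claim. \qed

\section{Concluding remarks}\label{sec:concl}

The random walk explains the form of the exact formulas. The Bessel
functions are probabilities for a difference of two Poisson
variables; for instance, $h(t)=\PP\{S_t\in\{0,1\}\}
=\rme^{-\lambda t}(I_0(\lambda t)+I_1(\lambda t))$. The density
$\psi_T$ is a product because the word in Lemma~\ref{lm:SA} splits at
its peak into independent parts.

On the evidence of simulations, Bogachev and Ratanov
\cite[\S\,8]{BR} conjectured that Ces\`aro limits of $f$ are enough in
Theorem~\ref{th4}, as they are in \cite{Khas}. This is true. The
proof is a separate martingale argument, which nothing above depends
on, and is given in Appendix~\ref{sec:app}.

\begin{theorem}\label{th5}
Theorem~\textup{\ref{th4}} holds for every bounded Borel function $f$
such that $z^{-1}\int_0^zf(u)\,\rmd u$ tends to $0$ as $z\to-\infty$
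and to $1$ as $z\to+\infty$.
\end{theorem}

\appendix

\section{Proof of Theorem \ref{th5}}\label{sec:app}

We use the standard device of a perturbed test function (cf.\
\cite[Ch.~12]{EK}). Put $g:=f-H$, $G(z):=\int_0^zg(u)\,\rmd u$ and
$\varPhi(z):=\int_0^zG(u)\,\rmd u$. By assumption, $G(z)=o(|z|)$ as
$|z|\to\infty$. So for each $\varepsilon>0$ there is a constant
$C_\varepsilon$ with
$G(z)^2+|\varPhi(z)|\le\varepsilon z^2+C_\varepsilon$ for all $z$.

Let $\xi_t:=x+X_t^\pm$ and $V_t:=\pm c(-1)^{N_t}$. From
$\EE\,V_uV_v=c^2\rme^{-2\lambda|u-v|}$ we get
$\EE(X_t^\pm)^2\le c^2t/\lambda$, so $\EE\,\xi_t^2=O(\sigma^2)$
uniformly in $t\le T$. Since $\sigma\to\infty$, it follows that
\begin{equation}\label{eq:small}
\sup_{t\le T}\EE\bigl[G(\xi_t)^2+|\varPhi(\xi_t)|\bigr]=o(\sigma^2).
\end{equation}

Consider $W_t:=V_tG(\xi_t)+2\lambda\varPhi(\xi_t)$. During a run it is
absolutely continuous, with derivative
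$c^2g(\xi_t)+2\lambda V_tG(\xi_t)$ almost everywhere. At a reversal
it jumps by $-2V_{t-}G(\xi_t)$. Therefore
\[
c^2\int_0^Tg(\xi_t)\,\rmd t=W_T-W_0+2M_T,\qquad
M_T:=\int_0^TV_{t-}G(\xi_t)\,(\rmd N_t-\lambda\,\rmd t).
\]
Note that $\lambda\sigma^2=c^2T$ and $c\sigma=c^2T/\sqrt{\lambda T}$.
By \eqref{eq:small}, $\EE|W_0|$ and $\EE|W_T|$ are
$o(c\sigma+\lambda\sigma^2)=o(c^2T)$, and the isometry for
compensated Poisson integrals gives
\[
\EE\,M_T^2=\lambda c^2\int_0^T\EE\,G(\xi_t)^2\,\rmd t=o\bigl((c^2T)^2\bigr).
\]
Dividing by $c^2T$, we obtain $\eta_T^\pm(x;f)-\eta_T^\pm(x)\to0$ in
$L^1$, and Theorem~\ref{th3} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BR}
L.~Bogachev and N.~Ratanov, \emph{Occupation time distributions for
the telegraph process}, Stochastic Process. Appl. \textbf{121}
(2011), 1816--1844; arXiv:1007.3139.

\bibitem{Bress}
P.~C.~Bressloff, \emph{Occupation time of a run-and-tumble particle
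with resetting}, Phys. Rev. E \textbf{102} (2020), 042135;
arXiv:2009.01968.

\bibitem{DMZ}
A.~Di Crescenzo, B.~Martinucci and S.~Zacks, \emph{Telegraph process
with elastic boundary at the origin}, Methodol. Comput. Appl. Probab.
\textbf{20} (2018), 333--352; arXiv:2103.08918.

\bibitem{EK}
S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes:
Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{FGM}
J.~Fontbona, H.~Gu\'erin and F.~Malrieu, \emph{Quantitative estimates
for the long-time behavior of an ergodic variant of the telegraph
process}, Adv. in Appl. Probab. \textbf{44} (2012), 977--994;
arXiv:1006.0982.

\bibitem{Gold}
S.~Goldstein, \emph{On diffusion by discontinuous movements, and on
the telegraph equation}, Quart. J. Mech. Appl. Math. \textbf{4}
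(1951), 129--156.

\bibitem{Kac}
M.~Kac, \emph{A stochastic model related to the telegrapher's
equation}, Rocky Mountain J. Math. \textbf{4} (1974), 497--509.

\bibitem{Khas}
R.~Khasminskii, \emph{Arcsine law and one generalization}, Acta Appl.
Math. \textbf{58} (1999), 151--157.

\bibitem{Levy}
P.~L\'evy, \emph{Sur certains processus stochastiques homog\`enes},
Compositio Math. \textbf{7} (1939), 283--339.

\bibitem{SK}
P.~Singh and A.~Kundu, \emph{Generalised `Arcsine' laws for
run-and-tumble particle in one dimension}, J. Stat. Mech. (2019),
083205; arXiv:1906.09442.

\bibitem{SA}
E.~Sparre Andersen, \emph{On sums of symmetrically dependent random
variables}, Skand. Aktuarietidskr. \textbf{36} (1953), 123--138.

\bibitem{Tak57}
L.~Tak\'acs, \emph{On certain sojourn time problems in the theory of
stochastic processes}, Acta Math. Acad. Sci. Hungar. \textbf{8}
(1957), 169--191.

\bibitem{Tak96}
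L.~Tak\'acs, \emph{Sojourn times}, J. Appl. Math. Stochastic Anal.
\textbf{9} (1996), 415--426.

\end{thebibliography}

\end{document}
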